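# Renormalization Group lower bounds in Quantum Mechanics at finite temperature

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a closed renormalization group equation for a quantum particle at finite temperature, with a single one-dimensional integral per Matsubara frequency. We prove that it bounds the exact effective potential and free energy from below, at every temperature and coupling. The result is also at least as accurate, point by point, as the local potential approximation with any monotone cutoff, and Litim's cutoff attains it. At zero temperature it follows that the Wegner–Houghton local potential equation never overestimates the ground state energy. Keeping $L$ frequencies exactly gives increasing lower bounds on the free energy, with error $O(L^{-4})$ for polynomial potentials.

## 1 Introduction

Gosselin, Grosdidier and Mohrbach [1] integrated the Fourier modes of a quantum particle one at a time, neglecting derivative interactions. At finite temperature their Renormalization Group (RG) equation is an infinite series, useful only at weak coupling. At zero temperature it becomes the Wegner–Houghton equation [2] in the local potential approximation (LPA). Later work solved such flows numerically and added derivative terms [3], judging the error by comparison with the Schrödinger equation.

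The LPA of Wetterich's equation [4] is closed at any temperature, but it depends on the cutoff. Litim's cutoff is singled out by several criteria of stability [5, 6], and was found numerically to give the best critical exponent $\nu$ [7]. These criteria do not compare the computed potential with the exact one. Lower bounds are known for real-space transformations [8]. To our knowledge, neither the sign of the error of the LPA nor the minimality of this error for Litim's cutoff has been proved.

We prove both. Section 2 gives a closed recursion and shows that it is a lower bound. Section 3 shows that no monotone cutoff does better in the LPA. Section 4 treats examples. Section 5 turns the bound into a convergent scheme, which complements the Feynman–Kleinert upper bound [9].

Several ingredients are known:

- The differential equation behind the recursion is the LPA of Polchinski's equation [10]. Morris [11] showed that a Legendre transformation maps it to Litim's flow.
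- One step of our inequality is a continuous geometric Brascamp–Lieb inequality, which we derive by the heat flow method [12]. The iteration resembles Guerra's bound for spin glasses [13].
- Control representations of equations of Polchinski or Parisi type are standard [14]. A control interpretation of Wetterich's equation was suggested in [15].

## 2 A closed Renormalization Group equation

We set $\hbar$ and the mass equal to one and consider

$$H=\tfrac12p^2+\tfrac12\Omega^2q^2+V(q),\qquad \Omega>0,$$

with $V$ continuous, nonnegative and polynomially bounded. Up to a constant, every confining polynomial potential has this form. We write $\langle\cdot\rangle$ for expectations, $\xi$ for a standard Gaussian variable, and $V^{[v]}(y)=\langle V(y+\sqrt v\,\xi)\rangle$.

Let $\omega_j=2\pi j/\beta$ and $g_j=1/(\omega_j^2+\Omega^2)$. For a set $J$ of modes, let $\eta$ be the periodic Gaussian path with covariance $\beta^{-1}\sum_{j\in J}g_je^{i\omega_j(t-t')}$, and put

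$$e^{-\beta\Phi(x)}=\Big\langle \exp\Big(-\int_0^\beta V(x+\eta(t))\,dt\Big)\Big\rangle. \tag{1}$$

We treat two cases together.

**Case A:** $J=\mathbb Z\setminus\{0\}$. The mean position of the path is fixed, and we obtain the effective classical potential of [1, 9]:

$$V_0(x)=c_\beta+\tfrac12\Omega^2x^2+\Phi(x),\qquad c_\beta=\frac1\beta\log\frac{\sinh(\beta\Omega/2)}{\beta\Omega/2},\qquad Z=\int\frac{dx}{\sqrt{2\pi\beta}}\,e^{-\beta V_0(x)}.$$

Here we set $n_m=2m/\beta$ for $m\ge m_0=1$.

**Case B:** $J=\mathbb Z$. Let $F(h)$ be the free energy of $H-hq$, let $F=F(0)$, and let $F_\Omega$ be the value of $F$ for $V=0$. Completing the square gives $F(\Omega^2y)=F_\Omega-\frac12\Omega^2y^2+\Phi(y)$. The Legendre effective potential is therefore

$$\Gamma(x)=\sup_h\,[F(h)+hx]=F_\Omega+\tfrac12\Omega^2x^2+\sup_y\Big[\Phi(y)-\frac{(y-x)^2}{2g_0}\Big]. \tag{2}$$

Here we set $n_m=(2m+1)/\beta$ for $m\ge m_0=0$.

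In both cases $\beta n_m$ counts the modes of $J$ with $|j|\le m$. The RG equation is

$$u_{m-1}(y)=-n_m\log\Big\langle\exp\Big(-\frac1{n_m}\,u_m\big(y+\sqrt{n_m(g_m-g_{m+1})}\;\xi\big)\Big)\Big\rangle . \tag{3}$$

Call $g_{m+1}<g<g_m$ the $m$-th layer. Put $n(g)=n_m$ on this layer and $v(g)=\int_0^g n(g')\,dg'$. We start (3) at a large $N$ from $u_N=V^{[v(g_{N+1})]}$ and let $N\to\infty$. The limit exists, as shown below. With $g_*=g_{m_0}$ and $u_*=u_{m_0-1}$, the result of the flow is

$$U(x)=\sup_y\Big[u_*(y)-\frac{(y-x)^2}{2g_*}\Big]. \tag{4}$$

*Our first result is that, for all $\beta$ and $x$,*

$$\begin{aligned}
&V_0(x)\ge c_\beta+\tfrac12\Omega^2x^2+U(x) &&\text{(case A)},\\
&\Gamma(x)\ge F_\Omega+\tfrac12\Omega^2x^2+U(x),\qquad F\ge F_\Omega+u_*(0) &&\text{(case B)}.
\end{aligned}\tag{5}$$

### 2.1 Properties of the flow

Fix $N$ and write $a=g_{N+1}$, $r=g_*-a$ and $f=V^{[v(a)]}$. For $g$ in the $m$-th layer, define $u^N(g,y)$ by the right side of (3) with $g_m$ replaced by $g$. Then $u^N(a,\cdot)=f$. We drop the index $N$ while it is fixed.

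On each layer $e^{-u/n}$ solves a heat equation. With primes denoting derivatives in $y$, this gives

$$\partial_gu=\tfrac12n(g)\,u''-\tfrac12u'^2 . \tag{6}$$

For any random variable $X\ge0$, the quantity $-n\log\langle e^{-X/n}\rangle$ increases with $n$ and is at most $\langle X\rangle$. Since $n_m\ge1/\beta$, iteration gives

$$0\le-\frac1\beta\log\big\langle e^{-\beta V(y+\sqrt{v(g)}\,\xi)}\big\rangle\le u^N(g,y)\le V^{[v(g)]}(y). \tag{7}$$

The step (3) preserves order, so the last inequality implies $u^{N+1}\le u^N$. Hence the limit $N\to\infty$ exists. It satisfies (3) by monotone convergence, and it satisfies (7).

At fixed $N$, all derivatives of $u$ in $y$ are polynomially bounded, uniformly in $g$. This is true for $f$. In one step, the new derivatives are polynomials in averages of products of the old ones. The averages are taken under a probability whose density with respect to the Gaussian is at most $e^{\beta u(g,y)}$. The moments of such a probability grow at most polynomially with $u(g,y)$, so the claim follows by induction.

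We shall also use a diffusion which starts at $(\hat g,y)$ and runs towards smaller $g$:

$$Y_g=y+b_g-\int_g^{\hat g}u'(s,Y_s)\,ds . \tag{8}$$

Here $b$ is a Brownian motion of variance $\int_g^{\hat g}n$. By (6), the Girsanov density of $Y$ with respect to $y+b$ is the product over the layers of $\exp[(u_{\rm start}-u_{\rm end})/n_m]$. Since $u\ge0$ and $n_m$ increases along the motion, this product is at most $e^{\beta u(\hat g,y)}$.

There is thus no explosion, and since the drift is locally Lipschitz, (8) has a unique strong solution. By (7), every moment of $\sup_g|Y_g|$ is polynomially bounded in $y$, uniformly in $N$ and $\hat g$. Itô's formula, applied to (6) and to its first and third derivatives, gives

$$u(\hat g,y)=\Big\langle f(Y_a)+\tfrac12\int_a^{\hat g}u'^2\,dg\Big\rangle,\qquad du'=u''\,db, \tag{9}$$

$$u'''(\hat g,y)=\Big\langle f'''(Y_a)\exp\Big(-3\int_a^{\hat g}u''\,dg\Big)\Big\rangle . \tag{10}$$

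The integrands are evaluated at $(g,Y_g)$. We claim and use (10) only when $u''$ is bounded below, so that the local martingale involved is a martingale.

### 2.2 The lower bound

Let $\eta_g$ be the Gaussian path with $g_j$ replaced by $(g_j-g)_+$. It has finitely many modes, and $\eta_{g_*}=0$. On the $m$-th layer the derivative of its covariance operator is $-P_m$, where $P_m$ is the orthogonal projector of $L^2(0,\beta)$ on the modes of $J$ with $|j|\le m$. The kernel of $P_m$ has the constant diagonal $P_m(t,t)=n_m$.

For real $x$ and $h$ define

$$\mathcal Z(g)=\langle\Psi_g\rangle,\qquad \Psi_g=\exp\Big(-\int_0^\beta u^N\big(g,\;x+(g-a)h+\eta_g(t)\big)\,dt\Big).$$

In $d\mathcal Z/dg$, the change of the covariance contributes

$$-\tfrac12\Big\langle\Psi_g\Big(\|P_mu'\|^2-n_m\int u''\,dt\Big)\Big\rangle .$$

By (6), the explicit dependence on $g$ contributes

$$\Big\langle\Psi_g\Big(\tfrac12\|u'\|^2-\tfrac12n_m\int u''\,dt-h\int u'\,dt\Big)\Big\rangle .$$

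The second derivatives cancel, and we obtain the exact identity

$$\frac{d\mathcal Z}{dg}=\Big\langle\Psi_g\Big(\tfrac12\|(1-P_m)u'\|^2-h\int_0^\beta u'\,dt\Big)\Big\rangle . \tag{11}$$

At the upper end, $\mathcal Z(g_*)=\exp(-\beta u_*^N(x+rh))$. At the lower end, $\eta$ is the sum of $\eta_a$ and an independent path of variance $v(a)$. Since $V\ge0$,

$$|\mathcal Z(a)-e^{-\beta\Phi(x)}|\le\beta\,\big\langle|f(x+\eta_a(0))-V(x+\eta(0))|\big\rangle\to0\qquad(N\to\infty), \tag{12}$$

by the continuity and polynomial growth of $V$.

In case B take $h=0$. Then $\mathcal Z$ is nondecreasing, so $u_*\le\Phi$. With (2), this is the second line of (5).

In case A the projector $P_m$ annihilates constants. The bracket in (11) therefore equals $\frac12\|(1-P_m)u'-h\|^2-\frac12\beta h^2$, and $e^{\beta h^2g/2}\mathcal Z(g)$ is nondecreasing. Taking $h=(y-x)/r$ gives

$$u_*^N(y)-\frac{(y-x)^2}{2r}\le-\frac1\beta\log\mathcal Z(a).$$

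We let $N\to\infty$ and then take the supremum over $y$. This gives $U\le\Phi$ and completes the proof of (5).

### 2.3 Infinite temperature

In case A we have $v(g_*)\le\beta/12$. Moreover $u_*\le U\le\Phi\le V^{[v(g_*)]}$, the last inequality being Jensen's. By (7), both extremes tend to $V$ as $\beta\to0$. The bound thus reduces to the classical potential and becomes exact.

## 3 Comparison with the other cutoffs

Let $R_k(\omega)$ be a cutoff which, at each frequency, is continuous and nondecreasing in $k$, from $0$ to $\infty$. The LPA of Wetterich's equation is

$$\partial_k\mathcal U_k=\frac1{2\beta}\sum_{j\in J}\partial_kR_k(\omega_j)\Big[\frac1{g_j^{-1}+R_k(\omega_j)+\mathcal U_k''}-\frac1{g_j^{-1}+R_k(\omega_j)}\Big],\qquad \mathcal U_\infty=V . \tag{13}$$

For each mode we use the regulated propagator $g=1/(g_j^{-1}+R_k(\omega_j))$ as integration variable. Let $D$ be the set of points $z=(j,g)$ with $j\in J$ and $0<g<g_j$. Give it the finite measure $\mu=\beta^{-1}\sum_j dg$, whose marginal in $g$ is $n(g)\,dg$. Let $\kappa(z)$ be the first scale at which the propagator of mode $j$ equals $g$. Then (13) reads

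$$\mathcal U_{k_1}-\mathcal U_{k_2}=\frac12\int_{k_1<\kappa\le k_2}\frac{\mathcal U''_{\kappa}}{1+g\,\mathcal U''_{\kappa}}\,d\mu . \tag{14}$$

The space $(D,\mu)$ does not depend on the cutoff. A cutoff only fixes the order in which its points are integrated. From now on we allow any measurable $\kappa:D\to(0,\infty)$ whose level sets have measure zero.

At zero temperature, $D$ is the set $0<g<1/(\omega^2+\Omega^2)$, with $d\mu=d\omega\,dg/2\pi$. The order $\kappa=|\omega|$ gives

$$\partial_k\mathcal U_k=-\frac1{2\pi}\log\Big(1+\frac{\mathcal U_k''}{k^2+\Omega^2}\Big). \tag{15}$$

This is the Wegner–Houghton equation of [1] for the full potential $\mathcal U_k+\frac12\Omega^2x^2+\int_k^\infty\frac{d\omega}{2\pi}\log(1+\Omega^2/\omega^2)$. The last term equals $\Omega/2$ at $k=0$.

Litim's cutoff $R_k=(k^2-\omega^2)_+$ gives the order $\kappa_*=(1/g-\Omega^2)^{1/2}$, which sorts $D$ by decreasing $g$.

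### 3.1 Variational form of the flow

Let $W$ be white noise on $(D,\mu)$. Let $\mathcal G$ be the set of functionals of $W$ with zero mean and all moments finite. Each $G\in\mathcal G$ has a Wiener–Itô expansion $G=\sum_{l\ge1}I_l(f_l)$, with symmetric kernels and $\langle G^2\rangle=\sum_l l!\,\|f_l\|^2$ [16].

Almost every $l$-tuple in $D$ has a unique point $z_{\rm last}$ of largest $\kappa$. Integrating over this point last writes $G$ as an Itô integral $\int\theta\,dW$ for the order $\kappa$, where

$$\theta(z)=\sum_l l\,I_{l-1}\Big(f_l(z_1,\dots,z_{l-1},z)\prod_{i<l}1_{\kappa(z_i)<\kappa(z)}\Big).$$

We define the cost of $G$ by

$$Q_\kappa(G)=\frac12\Big\langle\int\frac{\theta^2}{g}\,d\mu\Big\rangle=\frac12\sum_{l\ge1}l!\int_{D^l}\frac{f_l^2}{g(z_{\rm last})}\,d\mu^{\otimes l}, \tag{16}$$

the second form following from orthogonality and the symmetry of $f_l$. Finally we set

$$\Lambda_\kappa(x)=\inf_{G\in\mathcal G}\Big[\big\langle V(x+W(D)+G)\big\rangle+Q_\kappa(G)\Big]. \tag{17}$$

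Equation (14) is the Bellman equation of this minimization. To make this precise, call a solution of (14) *regular* if:

- $\mathcal U$ is continuous on $[0,\infty]\times\mathbb R$ and polynomially bounded, uniformly in $k$;
- $\mathcal U'$ and $\mathcal U''$ are continuous on $(0,\infty)\times\mathbb R$;
- $1+g\,\mathcal U_\kappa''(x)$ has a positive lower bound when $(\kappa,x)$ stays in a compact subset of $(0,\infty)\times\mathbb R$.

The last condition says that the flow avoids its pole. We claim that every regular solution satisfies

$$\mathcal U_0(x)\le\Lambda_\kappa(x). \tag{18}$$

Take $G$ of finite cost and put $X_k=x+\int_{\kappa\le k}(1+\theta)\,dW$. By Itô's formula, the drift of $\mathcal U_k(X_k)+\frac12\int_{\kappa\le k}\theta^2g^{-1}d\mu$ is $\frac12d\mu$ times

$$(1+\theta)^2w+\frac{\theta^2}{g}-\frac{w}{1+gw}=\frac{1+gw}{g}\Big(\theta+\frac{gw}{1+gw}\Big)^2\ge0,\qquad w=\mathcal U''_\kappa(X_\kappa).$$

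By Doob's inequality the process is dominated by an integrable variable, so it is a submartingale. Comparing $k=0$ with $k=\infty$ gives (18).

Suppose in addition that $1+g\,\mathcal U''_\kappa$ has a global positive lower bound, and that $\mathcal U''$ is locally Lipschitz in $x$, uniformly in $k$. The feedback $1+\theta=1/(1+gw)$ is then bounded and locally Lipschitz. It defines an element of $\mathcal G$ for which the drift vanishes, so (18) is an equality.

We therefore take $\Lambda_\kappa$ as the value of the LPA. It is defined without any assumption on the existence of solutions, and by (18) every upper bound on it holds for all regular solutions.

### 3.2 The best cutoff

Write $Q_*$ and $\Lambda_*$ for Litim's order. *Our second result is that, for every order $\kappa$ and every $x$,*

$$\Lambda_\kappa(x)\le\Lambda_*(x)=U(x). \tag{19}$$

The inequality follows from (16). The kernels $f_l$ and the first term of (17) do not depend on the order. For $\kappa_*$, the last point of a tuple is the one with the smallest $g$. Hence $Q_\kappa(G)\le Q_*(G)$ for every $G$. This argument also applies at zero temperature.

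We now prove $U\le\Lambda_*$. Let $G=\int\theta\,dW$ in the order $\kappa_*$, with $Q_*(G)<\infty$. For $a\le g\le g_*$ put

$$b_g=W(\{g'>g\}),\qquad \alpha_g=\frac{x-y}{r}+\int_{g'>g}\frac{\theta}{g'}\,dW,\qquad \tilde Y_g=y+b_g+\int_g^{g_*}\alpha_s\,ds .$$

By (6), the drift of $u^N(g,\tilde Y_g)$ as $g$ decreases is $\frac12u'^2+\alpha u'\ge-\frac12\alpha^2$. Therefore

$$u^N_*(y)\le\Big\langle f(\tilde Y_a)+\tfrac12\int_a^{g_*}\alpha^2\,dg\Big\rangle .$$

We have $\tilde Y_a=x+b_a+G_N$ with $G_N=\int(1-a/g)_+\,\theta\,dW$. The noise on $\{g\le a\}$ is independent of $\tilde Y_a$ and has total variance $v(a)$, so $\langle f(\tilde Y_a)\rangle=\langle V(x+W(D)+G_N)\rangle$. The Itô isometry gives

$$\Big\langle\int_a^{g_*}\alpha^2dg\Big\rangle=\frac{(y-x)^2}{r}+\Big\langle\int\frac{(g-a)_+}{g^2}\,\theta^2d\mu\Big\rangle .$$

It follows that

$$u_*^N(y)-\frac{(y-x)^2}{2r}\le\big\langle V(x+W(D)+G_N)\big\rangle+Q_*(G). \tag{20}$$

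By the Burkholder–Davis–Gundy inequalities and dominated convergence, $G_N\to G$ in every $L^p$ with $p<\infty$. Letting $N\to\infty$ yields $U\le\Lambda_*$.

For the converse, apply (20) with $G=0$ and with $x$ replaced by $x\pm1$. This gives

$$u_*^N(y)-\frac{(y-x)^2}{2r}\le C_x+\frac{1-2|y-x|}{2r},\qquad C_x=\max_\pm V^{[v(g_*)]}(x\pm1).$$

The left side is nonnegative at $y=x$. It therefore has a maximizer $y_N$ with $|y_N-x|\le\frac12+g_*C_x$, and $u'(g_*,y_N)=(y_N-x)/r$.

Start the diffusion (8) at $(g_*,y_N)$, driven by the same $b$. By the second identity of (9),

$$Y_a=x+b_a+G,\qquad G=-\int_{g>a}(g-a)\,u''(g,Y_g)\,dW\in\mathcal G,$$

and

$$\frac12\Big\langle\int_a^{g_*}u'^2dg\Big\rangle=\frac{(y_N-x)^2}{2r}+\frac12\Big\langle\int_{g>a}(g-a)\,u''^2\,d\mu\Big\rangle\ge\frac{(y_N-x)^2}{2r}+Q_*(G).$$

The first identity of (9) now gives $\Lambda_*(x)\le u_*^N(y_N)-(y_N-x)^2/2r$.

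Take a subsequence along which $y_N\to y$. For fixed $N'\le N$ we have $u^N_*\le u_*^{N'}$, and $u_*^{N'}$ is continuous. Hence $\Lambda_*(x)\le u_*^{N'}(y)-(y-x)^2/2g_*$. Letting $N'\to\infty$ completes the proof of (19).

By (5) and (19), all monotone cutoffs err on the same side, and none has a smaller error than the recursion (3).

### 3.3 Zero temperature

The exact effective potential $V_{\rm eff}(x)$ is the infimum of $(\psi,H\psi)$ over normalized $\psi\in C_c^\infty$ with $(\psi,q\psi)=x$. Its infimum over $x$ is the ground state energy $E_0$. *At zero temperature, for every order $\kappa$,*

$$\tfrac12\Omega+\tfrac12\Omega^2x^2+\Lambda_\kappa(x)\le\tfrac12\Omega+\tfrac12\Omega^2x^2+\Lambda_*(x)\le V_{\rm eff}(x). \tag{21}$$

Only the second inequality remains to be shown. Fix a finite $\beta$, and let $D'\subset D$ be the union over $m\ge1$ of the rectangles $|\omega|<\omega_m$, $g_{m+1}<g<g_m$. Its marginal in $g$ is that of case A. Its complement has measure

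$$\epsilon=\frac1{2\Omega}-\frac2\beta\sum_{m\ge1}g_m,$$

which tends to zero as $\beta\to\infty$.

Restrict (17) to functionals of the noise on $D'$. The remaining noise replaces $V$ by $V^{[\epsilon]}$. The proof of the equality in (19) used only the marginal in $g$. Hence $\Lambda_*\le U$, where $U$ is now computed in case A for the potential $V^{[\epsilon]}$.

Put $B(y)=c_\beta+\frac12\Omega^2y^2+U(y)$. By (4), $B(y)+\frac12\omega_1^2y^2$ is convex. So there is an $h$ such that, for all $y$,

$$V_0(y)\ge B(y)\ge B(x)+h(y-x)-\tfrac12\omega_1^2(y-x)^2 ,$$

where $V_0$ also refers to $V^{[\epsilon]}$. Consequently

$$\int\frac{dy}{\sqrt{2\pi\beta}}\;e^{-\beta[V_0(y)-h(y-x)+\omega_1^2(y-x)^2]}\le\frac{e^{-\beta B(x)}}{2\pi}.$$

A path of mean $y$ satisfies $\beta(y-x)^2\le\int(q(t)-x)^2dt$. The left side is therefore at least ${\rm Tr}\,e^{-\beta H'}\ge e^{-\beta(\psi,H'\psi)}$, where

$$H'=\tfrac12p^2+\tfrac12\Omega^2q^2+V^{[\epsilon]}(q)-h(q-x)+\omega_1^2(q-x)^2 .$$

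Thus $B(x)\le(\psi,H'\psi)$. When $(\psi,q\psi)=x$, the term in $h$ drops out. As $\beta\to\infty$ we have $c_\beta\to\Omega/2$ and $(\psi,H'\psi)\to(\psi,H\psi)$, which proves (21).

In particular, the ground state energy given by any regular solution of the Wegner–Houghton equation (15) is at most $E_0$.

## 4 Examples

### 4.1 The harmonic oscillator

For $V=\frac12\nu q^2$, equation (6) gives $u'(g,y)=\nu y/(1+\nu(g-a))$. In case B, $(1-P_m)u'=0$ along every path. In case A, the choice $h=\nu x$ gives $(1-P_m)u'=h$. The squares discarded in section 2.2 vanish, and all the inequalities (5) are equalities.

### 4.2 The anharmonic oscillator

Take $\Omega=1$, $V=\lambda q^4/4!$ and zero temperature. To indicate the size of the errors in (21), we expand (14) formally in $\lambda$. No other statement depends on this expansion.

Let $s$ be the measure of the part of $D$ below the current scale. To first order, $\mathcal U''=\frac\lambda2(x^2+\frac12-s)$. The second order source is $-\frac12g\,\mathcal U''^2\,d\mu$, and the rest of the flow smears it with variance $s$. Its contribution at $x=0$ is $-\frac{\lambda^2}{8}\int g\,(\frac14+2s^2)\,d\mu$. Since $\int g\,d\mu=\frac18$, the energy is

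$$E=\frac12+\frac{\lambda}{32}-\frac{6+\rho}{1536}\,\lambda^2+\dots,\qquad \rho=384\int g\,s^2\,d\mu .$$

With $k=\tan\varphi$, the sharp cutoff has $s=\varphi/\pi$, and Litim's has $s=(\varphi-\sin\varphi\cos\varphi)/\pi$. The corresponding values of $\rho$ are

$$\frac{192}{\pi^3}\int_0^{\pi/2}\varphi^2\cos^2\varphi\,d\varphi,\qquad \frac{768}{\pi^3}\int_0^{\pi/2}(\varphi-\sin\varphi\cos\varphi)^2\sin^2\varphi\cos^2\varphi\,d\varphi .$$

| Method | $\rho$ | $\rho-1$ |
|---|---|---|
| Feynman–Kleinert | $0$ | $-1$ |
| Exact perturbation theory | $1$ | $0$ |
| Best order $\kappa_*$ | $4-29/\pi^2$ | $0.062$ |
| Wegner–Houghton, as in [1] | $4-24/\pi^2$ | $0.568$ |

At this order, the error of the best lower bound is nine times smaller than that of the equation used in [1]. It is sixteen times smaller than that of the variational method.

Every RG energy in table 2 of [1] lies below the exact value. This is the sign given by (21), although those numbers involve a polynomial truncation which our proof does not cover.

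### 4.3 The double well potential

In [1] the truncated flow for the double well breaks down at $\lambda=2.4$, because the argument of a logarithm ceases to be positive. In (3) the logarithm acts on the integral of a positive function. The recursion and the bounds (5) therefore hold for any depth of the wells. In case B, formula (4) also shows that the bound on $\Gamma$ is convex, like $\Gamma$ itself.

### 4.4 The lattice scalar field

The proofs of (5) and (19) rely on one property of the kinetic term: its spectral projectors have a constant diagonal. By translation invariance, this holds for a massive scalar field on a finite periodic lattice of any dimension.

Both results carry over to that model, with its own Gaussian constants. One replaces $\beta$ by the number of sites, $g_m$ by the distinct eigenvalues of the free covariance, and $\beta n_m$ by their cumulated multiplicities. The last layer extends down to $g=0$, and the limit $N\to\infty$ becomes $a\to0$.

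## 5 The Feynman–Kleinert method and a convergent improvement

The Feynman–Kleinert potential is an upper bound on $V_0$ [9]. Together with (5), it encloses $V_0$ between two quantities which require only one-dimensional integrals. The RG version of that method proposed in [1] reduces to (15) at zero temperature. By (21), it then lies on the lower side of the exact result.

The lower bound can be improved systematically. In case B, stop the recursion at $u_L$ and keep the remaining $2L+1$ Gaussian integrals:

$$F_L=F_\Omega-\frac1\beta\log\Big\langle\exp\Big(-\int_0^\beta u_L(\eta_{g_{L+1}}(t))\,dt\Big)\Big\rangle . \tag{22}$$

*Our third result is that*

$$F_\Omega+u_*(0)=F_0\le F_1\le F_2\le\dots\le F,\qquad F_L\to F . \tag{23}$$

*If moreover $V\in C^3$, $V''\ge-K$ for some $K>0$, and $V'''$ is polynomially bounded, then for $L\ge1$*

$$0\le F-F_L\le C(\beta,\Omega,V)\,L^{-4}. \tag{24}$$

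The hypotheses of (24) hold for every confining polynomial.

For comparison, the Trotter approximation with $L$ time slices gives a lower bound on $F$ with error of order $L^{-2}$ [17]. Partial averaging of Fourier path integrals gives an upper bound with error of order $L^{-3}$ [18]. Higher cumulants converge faster [19], but Jensen's inequality no longer fixes the sign of their error.

### 5.1 Convergence

The average in (22) is the limit as $N\to\infty$ of $\mathcal Z(g_{L+1})$ at $x=h=0$. The inequalities in (23) therefore follow from (11) and (12). For $L=0$ the path is constant and (22) is the last step of (3), which gives the value of $F_0$.

By (7), $u_L\to V$ locally uniformly, with a uniform polynomial bound. The estimate (12), with $u_L$ in place of $f$, then gives $F_L\to F$.

### 5.2 Rate of convergence

We first estimate the norm which appears in (11). Let $g$ lie in the $m$-th layer, and put $M=m+1$ and $A=\beta/4\pi^2$. We claim that, for smooth $\phi$ with polynomially bounded derivatives,

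$$\big\langle\|(1-P_m)\,\phi(\eta_g)\|^2\big\rangle\le\frac{88\,\beta A^2}{M^2}\,\big\langle\phi''(\eta_g(0))^2\big\rangle . \tag{25}$$

The Fourier coefficients of the covariance of $\eta_g$ are $\gamma_j=(g_j-g)_+/\beta$. They vanish for $|j|\ge M$, and $\gamma_j\le A(j^{-2}-M^{-2})$ for $0<|j|<M$. Put $\sigma_0=\sum\gamma_j$ and $\sigma_2=\sum j^2\gamma_j\le2AM$. With $\phi_l=\langle\phi^{(l)}(\eta_g(0))\rangle$, the Hermite expansion gives

$$\big\langle\|(1-P_m)\phi(\eta_g)\|^2\big\rangle=\beta\sum_{l\ge2}\frac{\phi_l^2}{l!}\,S_l,\qquad S_l=\sum_{|j_1+\dots+j_l|\ge M}\gamma_{j_1}\cdots\gamma_{j_l}.$$

We divide the terms of $S_l$ into two classes.

In the first class, some $|j_i|\ge M/2$. Let $\Sigma$ be the sum of the other indices. Then $|j_i|=M-d$ with $1\le d\le\min(|\Sigma|,M/2)$. Since $(1-t)^{-2}-1\le6t$ on $[0,\frac12]$, we have $\gamma_{j_i}\le6Ad/M^3$. The sum over $j_i$ is thus at most $12A\Sigma^2/M^3$. Because $\gamma_j$ is even, the weighted sum of $\Sigma^2$ over the other indices is $(l-1)\sigma_2\sigma_0^{l-2}$. There are $l$ choices of $i$, so this class contributes at most

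$$24A^2M^{-2}\,l(l-1)\,\sigma_0^{l-2}.$$

In the second class, all $|j_i|<M/2$. Put $e_1=\sum_{i\ne i'}j_ij_{i'}$ and $e_2=\sum_{i\ne i'}j_i^2j_{i'}^2$. If $\sum j_i^2\le M^2/2$, then $e_1\ge M^2/2$. Otherwise

$$e_2\ge\Big(\sum j_i^2\Big)\Big(\sum j_i^2-\frac{M^2}{4}\Big)\ge \frac{M^4}{8}.$$

In either event $4e_1^2+8e_2\ge M^4$. The weighted sums of $e_1^2$ and of $2e_2$ over all indices both equal $2l(l-1)\sigma_2^2\sigma_0^{l-2}$. This class therefore contributes at most

$$64A^2M^{-2}\,l(l-1)\,\sigma_0^{l-2}.$$

Adding the two classes and using $\sum_{l\ge2}\phi_l^2\sigma_0^{l-2}/(l-2)!=\langle\phi''(\eta_g(0))^2\rangle$ proves (25).

We apply (25) to $\phi=u'(g,\cdot)$, so we need a bound on $u'''$ which is uniform in $N$. Suppose that $\chi''\ge-K$ and $0<K\delta<1$. Then

$$\chi(z)+\frac{(z-y)^2}{2\delta}+\frac{K}{1-K\delta}\,\frac{y^2}{2}$$

is jointly convex in $(y,z)$. By Prékopa's theorem, the marginals of a log-concave function are log-concave [20]. Thus a step of (3) across a width $\delta$ in $g$ replaces $K$ by $K/(1-K\delta)$. Iterating from $f$ gives

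$$u''\ge-\frac{K}{1-K(g-a)}\ge-2K\qquad\text{for } g\le\frac1{2K}.$$

In this range the exponential in (10) is at most $e^3$. The moments of $Y_a$ and the growth of $f'''$ are controlled uniformly in $N$. Hence $u'''(g,y)$ is polynomially bounded in $y$, uniformly in $N$ and in $g\le1/(2K)$.

Now take $L$ so large that $g_{L+1}\le1/(2K)$, and integrate (11) from $a$ to $g_{L+1}$ at $x=h=0$. On this interval $\Psi_g\le1$ and $M\ge L+2$. Using (25) and letting $N\to\infty$, we obtain

$$e^{-\beta(F_L-F_\Omega)}-e^{-\beta(F-F_\Omega)}\le\frac{C\,g_{L+1}}{(L+2)^2}=O(L^{-4}).$$

Since $\beta(F-F_L)\le e^{\beta(F-F_L)}-1$, this proves (24), after enlarging the constant to cover the finitely many smaller values of $L$.

## 6 Conclusion

The closed equation (3) gives a lower bound at every temperature and coupling, with the exact remainder (11). It is the best result which the LPA can give with a monotone cutoff, and it is the first term of a convergent sequence of lower bounds. This turns the optimality of Litim's cutoff into a statement about the distance to the exact potential. It also fixes the sign of the error of the Wegner–Houghton equation.

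We have not proved that (14) has a regular solution for every cutoff. The results concern its variational value and any regular solution which exists. They do not cover polynomial truncations, higher orders of the derivative expansion or critical exponents. It remains open whether a closed flow can supply an upper bound of comparable accuracy.
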